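\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\newcommand{\K}{\mathbf{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\KP}{\mathrm{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cnd}{\mskip 1mu | \mskip 1mu}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Inequalities for quantum Kolmogorov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolmogorov complexity obeys the same laws as Shannon entropy. The complexity of a pair splits according to the Kolmogorov--Levin formula~\cite{zl}, and a linear inequality is true for complexities of tuples if and only if it is true for entropies (Hammer et al.~\cite{hrsv}). Bauwens, G\'acs, Romashchenko and Shen~\cite{bgrs} showed that both laws survive a space bound. For quantum states a counterpart of complexity, the quantum algorithmic entropy, was defined by G\'acs in 2001~\cite{gacs01}, but the two laws were missing. Their classical proofs sort and count tuples according to the complexities of their parts, and for quantum systems these complexities are operators that need not commute.

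In this paper we prove both laws in the quantum setting. We define the complexity of one quantum system given another quantum system, and prove the Kolmogorov--Levin formula for it, with logarithmic precision. Then we show that \emph{a linear inequality \textup(with computable coefficients\textup) is true for von Neumann entropies if and only if it is true for quantum algorithmic entropies, with $O(1)$ precision and for all states, computable or not}. In particular, quantum algorithmic entropy is strongly subadditive. Finally, we prove a space-bounded version of this result with a polynomial space overhead.
\end{abstract}

\section{Quantum Kolmogorov complexity}

The complexity of a string can be defined through programs or through probabilities. By Levin's coding theorem, the prefix complexity $\KP(x\cnd y)$ equals $-\log\mathbf m(x\cnd y)+O(1)$, where $\mathbf m$ is a maximal lower semicomputable conditional semimeasure (see~\cite{usv}). Two theorems allow us to treat this quantity as an amount of information. The first is the Kolmogorov--Levin formula
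\[
\KP(x,y)=\KP(y)+\KP(x\cnd y)+O(\log n)
\]
for strings of length $n$. The second, proved in~\cite{hrsv}, says that complexities of tuples satisfy, with logarithmic precision, exactly the linear inequalities that hold for Shannon entropies. It is remarkable that this can be proved without knowing what these inequalities are. Longpr\'e~\cite{longpre} obtained a space-bounded version of the first theorem, and a space-bounded version of the second one is the main result of~\cite{bgrs}.

Several definitions of complexity for quantum states appeared in 2001. Vit\'anyi~\cite{vitanyi} used classical programs, Berthiaume, van Dam and Laplante~\cite{bdl} used quantum programs, and G\'acs~\cite{gacs01} used a maximal lower semicomputable density matrix. We follow G\'acs. He proved that his quantity is subadditive, and that it agrees with von Neumann entropy on computable density matrices. Later Epstein~\cite{epstein} proved a chain rule inequality in which the condition is classical data, and conservation laws for some related notions of information and randomness. We know of no earlier Kolmogorov--Levin formula with a quantum condition, and of no proof of strong subadditivity for individual states.

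The obstacle is easy to see. The proofs in~\cite{hrsv,bgrs} take a tuple of strings and consider the set of all tuples whose parts have the same or smaller complexities. For a quantum state the complexity of a part is an observable. The observables for two overlapping parts need not commute, so there is no such set. The greedy process of Lemma~\ref{lem:greedy} will replace this construction.

\medskip

Let us fix the notation. A \emph{register} consists of $n$ qubits, and a \emph{system} consists of a fixed number of registers. We write $AB$ for the union of disjoint systems $A$ and $B$, and $\tr_A$ for the partial trace over $A$. An operator on a part of a system is identified with its tensor product with the identity $\one$ on the rest. All our matrices are really families indexed by $n$, and all algorithms get $n$ as an input. The constants in the $O$-notation may depend on these algorithms and on the number of registers, but not on $n$.

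A \emph{state} $\rho$ is a positive semidefinite matrix of trace $1$. Its entropy is $S(\rho)=-\tr\rho\log\rho$ (logarithms are binary), and its marginal on $A$ is $\rho_A$. For Hermitian matrices, $X\le Y$ means that $Y-X$ is positive semidefinite. So $X\le Y+O(1)$ says that $\tr\rho X\le\tr\rho Y+c$ for some $c$, all $n$ and \emph{all} states $\rho$. A matrix is \emph{rational} if its entries belong to $\mathbb Q+i\mathbb Q$. For rational matrices the relation $X\le Y$ is decidable.

We use the following standard facts (see, e.g., \cite{bhatia}).
\begin{itemize}
\item The logarithm is operator monotone and operator concave on positive definite matrices.
\item (Klein) $S(\rho)\le-\tr\rho\log\sigma+\log\tr\sigma$ for every state $\rho$ and positive definite $\sigma$.
\item (Golden--Thompson) $\tr e^{X+Y}\le\tr e^Xe^Y$ for Hermitian $X,Y$.
\item (Cauchy--Schwarz) If $X\ge0$ and $E=E_1+\ldots+E_r$, then
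\begin{equation}\label{eq:cs}
EXE^*\le r\,(E_1XE_1^*+\ldots+E_rXE_r^*).
\end{equation}
For projectors that sum to $\one$ this is the pinching inequality~\cite{hayashi}.
\end{itemize}

\begin{definition}
A \emph{semi-density on $A$ given $B$} is a matrix $\nu\ge0$ on $AB$ such that $\tr_A\nu\le\one$. It is \emph{lower semicomputable} if some algorithm produces rational matrices $0\le\nu_0\le\nu_1\le\ldots$ that converge to $\nu$. For empty $B$ the condition becomes $\tr\nu\le1$, and we speak of a \emph{semi-density on $A$}.
\end{definition}

The case of empty $B$ is the definition from~\cite{gacs01}. For diagonal matrices our condition says that $\sum_x\nu(x,y)\le1$ for all $y$, so we get conditional semimeasures. In general, the semi-densities on $A$ given $B$ are exactly the Choi matrices of quantum operations (completely positive maps that do not increase the trace) from $B$ to $A$.

\begin{proposition}\label{prop:universal}
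There is a lower semicomputable semi-density $\nu_{A|B}$ on $A$ given $B$ such that every other one is bounded by $c\,\nu_{A|B}$ for some constant $c$.
\end{proposition}

\begin{proof}
Enumerate all algorithms. Trim each of them: start with the zero matrix, and accept a new matrix only if it is at least the previous one and is a semi-density. Take the sum of the trimmed sequences with weights $2^{-i}$.
\end{proof}

We let the first sequence in this sum be the constant $\one/\dim A$. Then $\nu_{A|B}$ and all its approximations are positive definite. For empty $B$ we write $\mu_A$ instead of $\nu_{A|B}$.

\begin{definition}
The \emph{complexity} of $A$ and the \emph{conditional complexity} of $A$ given $B$ are the operators
\[
\K_A=-\log\mu_A,\qquad \K_{A|B}=-\log\nu_{A|B}.
\]
Their values on a state $\rho$ are $\tr\rho\K_A$ and $\tr\rho\K_{A|B}$.
\end{definition}

The value $\tr\rho\K_A$ is the (upper) quantum algorithmic entropy of G\'acs. Since the logarithm is monotone, $\K_{A|B}\le-\log\nu+O(1)$ for every positive definite lower semicomputable semi-density $\nu$. In particular, both operators are defined up to $O(1)$. The next proposition compares them with classical complexity and with entropy.

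\begin{proposition}\label{prop:compare}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For basis states, $\langle x,y|\K_{A|B}|x,y\rangle=\KP(x\cnd y,n)+O(1)$.
\item[\textup{(b)}] For every state $\rho$ on $AB$ and every positive definite semi-density $\sigma$ on $B$,
\[
S(\rho)\le-\tr\rho_B\log\sigma+\tr\rho\K_{A|B}.
\]
In particular, $\tr\rho\K_{A|B}\ge S(\rho)-S(\rho_B)$ and $\tr\rho\K_A\ge S(\rho_A)$.
\item[\textup{(c)}] If $\rho$ is a computable family of positive definite rational states on $A$, then $\tr\rho\K_A\le S(\rho)+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The diagonal matrix with entries $\mathbf m(x\cnd y,n)$ is a lower semicomputable semi-density, which gives the upper bound. Conversely, the diagonal of $\nu_{A|B}$ is a lower semicomputable conditional semimeasure, and $\langle v|\log\nu|v\rangle\le\log\langle v|\nu|v\rangle$ for every unit vector~$v$.

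(b) Let $\omega=2^{\log\sigma+\log\nu_{A|B}}$. By the Golden--Thompson inequality,
\[
\tr\omega\le\tr(\sigma\,\nu_{A|B})=\tr(\sigma\tr_A\nu_{A|B})\le1,
\]
and Klein's inequality for $\omega$ gives the claim. For the special cases, let $\sigma$ tend to $\rho_B$, or take empty~$B$.

(c) The family $\rho$ is itself a lower semicomputable semi-density.
\end{proof}

Conditional complexity may be negative, as conditional entropy may~\cite{how}. Let $\psi$ be the state of $n$ standard maximally entangled pairs shared between two registers. Then $\frac12(2^n\psi+2^{-n}\one)$ is a semi-density on $A$ given $B$. Together with (b), this shows that $\tr\psi\K_{A|B}=-n+O(1)$.

The operator $\K$ also has a meaning as a description length. Classically, a decompressor enumerates, for each $j$, fewer than $2^{j+1}$ strings that have descriptions of length at most $j$. Let us replace sets by subspaces. A \emph{code} for a system $B$ of $b$ qubits is an algorithm that produces, at stages $t=0,1,\ldots$, rational projectors
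\[
P_0(t)\le P_1(t)\le\ldots\le P_b(t)=\one
\]
that are non-decreasing in $t$ and satisfy $\rank P_j(t)<2^{j+1}$. They change only finitely many times, and we denote their final values by $P_j$. A vector in the range of $P_j$ can be described by $j+1$ qubits, namely by its coordinates in an enumerated orthonormal basis. Put $P_{-1}=0$ and
\[
Q_j(t)=\one-P_j(t),\qquad Q_j=\one-P_j,\qquad \Pi_j=P_j-P_{j-1},\qquad \ell=\sum_{j=0}^bj\,\Pi_j.
\]
We call $\ell$ the \emph{length operator} of the code.

\begin{proposition}\label{prop:codes}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] $\K_B\le\ell+O(\log n)$ for every code.
\item[\textup{(b)}] For every lower semicomputable semi-density on $B$ with approximations $q_t$, there is a code such that $Q_j(t)\,q_t\,Q_j(t)\le2^{-j}Q_j(t)$ for all $t$ and all $j\ge0$.
\item[\textup{(c)}] $\ell\le\K_B+O(\log n)$ for some code.
\end{enumerate}
\end{proposition}

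\begin{proof}
(a) The matrix $\sum_j2^{-j}P_j$ is lower semicomputable, has trace at most $2(b+1)$, and is at least $2^{-\ell}$.

(b) Start with $P_j=0$ for $j<b$ and $P_b=\one$. At stage $t$, as long as the required inequality fails for some $j$, find a rational vector $v$ orthogonal to the range of $P_j$ such that $v^*q_tv>2^{-j}v^*v$. Add $v$ to the ranges of $P_j,\ldots,P_{b-1}$. The vectors found for the same $j$, at all stages, are pairwise orthogonal. The trace of $q_t$ is at most $1$ and $q_t$ increases with $t$, so there are fewer than $2^j$ of them. Hence every stage ends, and $\rank P_j<1+2+\ldots+2^j$.

(c) Apply (b) to $\mu_B$. As $\Pi_j\le Q_{j-1}$, we have $\Pi_j\mu_B\Pi_j\le2^{1-j}\Pi_j$ (for $j=0$ this is trivial). By~\eqref{eq:cs} we get $\mu_B\le2(b+1)2^{-\ell}$, and it remains to take logarithms.
\end{proof}

So the results below about $\K_B$ can also be read, with logarithmic precision, as results about lengths in an optimal code.

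\section{Quantum complexity of pairs}

\begin{theorem}[Quantum Kolmogorov--Levin formula]\label{th:pairs}
\[
\K_{AB}-O(1)\ \le\ \K_B+\K_{A|B}\ \le\ \K_{AB}+O(\log n).
\]
\end{theorem}

By Proposition~\ref{prop:compare}(a), on basis states this is the classical formula. The logarithmic term cannot be removed even there~\cite{gacs74}.

For strings the left inequality is immediate, because $\mathbf m(y)\,\mathbf m(x\cnd y)$ is a lower semicomputable semimeasure. For matrices this argument fails. The natural substitutes for the product, $\mu^{1/2}\nu\mu^{1/2}$ and $2^{\log\mu+\log\nu}$, are not monotone in $\mu$, so their approximations need not increase. We use instead a lemma that will also be the main tool in Section~\ref{sec:general}.

A Hermitian operator $L$ is \emph{upper semicomputable} if it is the limit of a sequence $L_0\ge L_1\ge\ldots$ whose entries are uniformly computable complex numbers. The operators $\K_A$ and $\K_{A|B}$ have this property, since the logarithm is monotone and computable. A \emph{channel} $\Phi$ is a completely positive trace-preserving map. We call it \emph{computable} if it has a rational matrix that can be computed from $n$; partial traces are the main example. Its adjoint $\Phi^*$ is defined by $\tr\rho\,\Phi^*(X)=\tr\Phi(\rho)X$. The adjoint preserves both the order and~$\one$.

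\begin{lemma}\label{lem:greedy}
Let $\Phi_1,\ldots,\Phi_r$ be computable channels from a system $Z$ to systems $A_1,\ldots,A_r$, let $\alpha_1,\ldots,\alpha_r$ be positive computable reals, and let $L$ be an upper semicomputable operator on $Z$. If
\begin{equation}\label{eq:hyp}
\sum_i\alpha_iS(\Phi_i(\rho))\le\tr\rho L
\end{equation}
for all $n$ and all states $\rho$ on $Z$, then
\[
\sum_i\alpha_i\Phi_i^*(\K_{A_i})\le L+O(1).
\]
\end{lemma}

For a fixed $L$, and with no computability requirements, the passage from entropy inequalities to operator inequalities is a form of convex duality (cf.~\cite{bsw}). Here we see $L$ only through its approximations, and we are never allowed to decrease the matrices that we construct. We repair violations one at a time, as in on-line covering algorithms~\cite{bn}.

\begin{proof}
Let $\alpha=\sum_i\alpha_i$ and $\delta=1/\max_i\dim A_i$. We maintain a rational matrix $R\ge0$ on $Z$, initially zero, and the positive definite matrices
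\[
q_i=\Phi_i(R)+\delta\one.
\]
We search for a number $t$ and a rational projector $\varphi$ of rank one such that
\begin{equation}\label{eq:violation}
-\sum_i\alpha_i\tr\Phi_i(\varphi)\log q_i>\tr\varphi L_t+\alpha\log e.
\end{equation}
This is a strict inequality between computable reals, so such a pair will be found if it exists. When it is found, we replace $R$ by $R+\delta\varphi$ and resume the search.

We claim that $\tr R<1$ at all times. For $X\ge0$ let
\[
g(X)=\tr X\log X-(\log e)\tr X.
\]
For every state $\omega$ we have
\begin{equation}\label{eq:step}
g(X+\delta\omega)-g(X)\le\delta\tr\omega\log(X+\delta\one).
\end{equation}
Indeed, for positive definite $X$ the left-hand side equals $\int_0^\delta\tr\omega\log(X+u\omega)\,du$, and $X+u\omega\le X+\delta\one$. The general case follows by continuity.

Consider the potential $\sum_i\alpha_ig(\Phi_i(R))$, which is initially zero. By \eqref{eq:step}, \eqref{eq:violation} and the inequality $L_t\ge L$, a step that adds $\delta\varphi$ changes the potential by less than $-\delta(\tr\varphi L+\alpha\log e)$. Suppose that at least one step has been made, and write $R=M\rho$, where $M>0$ and $\rho$ is a state. Summing over the steps, we get
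\[
\sum_i\alpha_ig(M\Phi_i(\rho))<-M(\tr\rho L+\alpha\log e).
\]
On the other hand, $g(M\omega)=M(\log M-S(\omega)-\log e)$ for every state $\omega$. Therefore
\[
\alpha\log M<\sum_i\alpha_iS(\Phi_i(\rho))-\tr\rho L\le0,
\]
where the last inequality is~\eqref{eq:hyp}. So $M<1$, as claimed.

Each step increases $\tr R$ by $\delta$, so there are finitely many steps, though we never learn which one is the last. The matrices $q_i$ only increase, and their traces are at most $2$. Hence the final matrices $q_i/2$ are lower semicomputable semi-densities, and $\K_{A_i}\le-\log q_i+O(1)$. For these final matrices no pair $t,\varphi$ satisfies~\eqref{eq:violation}. Rational projectors of rank one are dense in the set of all pure states, and $L_t\to L$, so
\[
\sum_i\alpha_i\Phi_i^*(-\log q_i)\le L+\alpha\log e.
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pairs}]
For the left inequality, apply Lemma~\ref{lem:greedy} to the identity channel on $AB$ and $L=\K_B+\K_{A|B}$. The hypothesis is Proposition~\ref{prop:compare}(b) with $\sigma=\mu_B$. The rest of the proof deals with the right inequality.

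\paragraph*{Recalling the classical argument}
For each $j$, one enumerates the weights $\mathbf m(x,y)$ and multiplies them by $2^j$, as long as $y$ is \emph{light}, that is, $\sum_x\mathbf m(x,y)\le2^{-j}$. When $y$ becomes heavy, one ignores its further weights. The result is a conditional semimeasure, and it is large enough for all $y$ that remain light forever.

In the quantum case the light strings are replaced by a light subspace that shrinks with time. We would like to enumerate $\mu_{AB}$ compressed to the final light subspace, but we know only the current one. For non-commuting matrices, the compression to a bigger subspace need not dominate the compression to a smaller one. Nor can we start anew each time the subspace shrinks, since this may happen exponentially many times.

\paragraph*{How to follow a shrinking subspace}
Write $\mu=\mu_{AB}$, and let $\mu_t$ be its approximations. Let $b$ be the number of qubits in $B$, and put $r=2b+3$. Apply Proposition~\ref{prop:codes}(b) to $q_t=\tr_A\mu_t$. We get a code for $B$, with projectors $Q_j(t)$, $Q_j$, $\Pi_j$ and length operator $\ell$. The next lemma uses a dyadic decomposition, as in the proof of the Rademacher--Menshov inequality.

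\begin{lemma}\label{lem:dyadic}
There are matrices $W_0,\ldots,W_b\ge0$ on $AB$, lower semicomputable uniformly in $j$, such that
\[
Q_j\mu Q_j\le rW_j\qquad\text{and}\qquad\tr_AW_j\le r^22^{-j}\one.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dyadic}]
Fix $j$. Let $F_0\ge F_1\ge\ldots\ge F_N=Q_j$ be the distinct values taken by $Q_j(t)$. Their ranks decrease, so $N\le2^b$. Let $X_i\ge0$ be the sum of the increments $\mu_t-\mu_{t-1}$ (with $\mu_{-1}=0$) over all stages $t$ such that $Q_j(t)=F_i$. Put $Y_i=X_0+\ldots+X_i$. For $i<N$ the matrix $Y_i$ equals $\mu_t$ for the last of these stages, and $Y_N=\mu$. By the choice of the code,
\begin{equation}\label{eq:light}
F_i\,(\tr_AY_i)\,F_i\le2^{-j}F_i\qquad\text{for all }i\le N.
\end{equation}

Consider the \emph{dyadic intervals} $(u,v]=(a2^h,(a+1)2^h]$ contained in $(0,N]$, where $a,h\ge0$ are integers. For each of them, $E_{uv}=F_u-F_v$ is a projector and $E_{uv}\le F_u$. Define
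\[
G=\sum_{i=0}^NF_iX_iF_i,\qquad H=\sum_{(u,v]\text{ dyadic}}E_{uv}Y_uE_{uv},\qquad W_j=G+H.
\]
Both sums can be enumerated from below. Each increment of $\mu$ is added to $G$ after compression by the current projector. The term for $(u,v]$ is added to $H$ when $F_v$ appears, and by that time $Y_u$ is known.

Every interval $(i,N]$ splits into dyadic intervals, at most two of each length, so at most $r-1$ in total. Denote this partition by $D_i$. Then $F_i-F_N=\sum_{(u,v]\in D_i}E_{uv}$. Applying \eqref{eq:cs} twice, we get
\begin{align*}
F_NX_iF_N&\le r\Bigl(F_iX_iF_i+\sum_{(u,v]\in D_i}E_{uv}X_iE_{uv}\Bigr),\\
F_iX_iF_i&\le r\Bigl(F_NX_iF_N+\sum_{(u,v]\in D_i}E_{uv}X_iE_{uv}\Bigr).
\end{align*}
Now sum over $i$. An interval $(u,v]$ can belong to $D_i$ only if $i\le u$, so the matrices $X_i$ that appear with $E_{uv}$ add up to at most $Y_u$. Hence
\[
F_N\mu F_N\le r(G+H),\qquad G\le r(F_N\mu F_N+H).
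\]
The first inequality is the first claim of the lemma.

For the second claim, \eqref{eq:light} gives $\tr_A(F_N\mu F_N)\le2^{-j}\one$ and $\tr_A(E_{uv}Y_uE_{uv})\le2^{-j}E_{uv}$. The projectors $E_{uv}$ for intervals of the same length are pairwise orthogonal, and there are at most $b+1$ lengths. So $\tr_AH\le(b+1)2^{-j}\one$, and
\[
\tr_A(G+H)\le\bigl(r(b+2)+b+1\bigr)2^{-j}\one\le r^22^{-j}\one.\qedhere
\]
\end{proof}

\paragraph*{Combining the levels}
Since $\tr_A\mu\le\one$, Lemma~\ref{lem:dyadic} shows that
\[
\frac1{b+2}\Bigl(\mu+\sum_{j=0}^b2^jr^{-2}W_j\Bigr)
\]
is a lower semicomputable semi-density on $A$ given $B$. Therefore
\[
\mu+\sum_{j=0}^b2^jQ_j\mu Q_j\le\poly(n)\,\nu_{A|B}.
\]
We have $\Pi_j=Q_{j-1}-Q_j$, where $Q_{-1}=\one$. So \eqref{eq:cs} gives $\Pi_j\mu\Pi_j\le2Q_{j-1}\mu Q_{j-1}+2Q_j\mu Q_j$, and
\begin{equation}\label{eq:levels}
\sum_{j=0}^b2^j\,\Pi_j\mu\Pi_j\le\poly(n)\,\nu_{A|B}.
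\end{equation}
The matrix $\tilde\mu=\sum_j\Pi_j\mu\Pi_j$ commutes with $\ell$, and $\tilde\mu\ge\mu/(b+1)$ by~\eqref{eq:cs}. The left-hand side of~\eqref{eq:levels} equals $2^\ell\tilde\mu$, so its logarithm is
\[
\ell+\log\tilde\mu\ge\ell-\K_{AB}-\log(b+1).
\]
Taking logarithms in~\eqref{eq:levels}, we conclude that
\[
\K_{A|B}\le\K_{AB}-\ell+O(\log n).
\]
It remains to add the inequality $\K_B\le\ell+O(\log n)$ from Proposition~\ref{prop:codes}(a). Theorem~\ref{th:pairs} is proved.
\end{proof}

\begin{remark}
Let $\rho$ be a fixed positive definite rational state. By Theorem~\ref{th:pairs} and Proposition~\ref{prop:compare}, the value of $\K_{A|B}$ on $N$ copies of $\rho$ is $N(S(\rho_{AB})-S(\rho_B))+O(\log N)$. So our conditional complexity reproduces conditional von Neumann entropy, although its definition involves no subtraction.
\end{remark}

\section{Basic inequalities: quantum version}

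Now the usual manipulations with conditional complexities become available. Define the \emph{mutual information} operator by
\[
\I_{A:B}=\K_A+\K_B-\K_{AB}.
\]
By Theorem~\ref{th:pairs}, both $\K_A-\K_{A|B}$ and $\K_B-\K_{B|A}$ differ from it by $O(\log n)$ in norm. This is the symmetry of information for individual quantum states. The basic inequality also follows in the usual way.

\begin{proposition}[Strong subadditivity]\label{prop:ssa}
\[
\K_{ABC}+\K_B\le\K_{AB}+\K_{BC}+O(\log n).
\]
\end{proposition}

\begin{proof}
The matrix $\nu_{A|B}\otimes\one_C$ is a lower semicomputable semi-density on $A$ given $BC$. Hence $\K_{A|BC}\le\K_{A|B}+O(1)$, and the left inequality of Theorem~\ref{th:pairs} gives
\[
\K_{ABC}\le\K_{BC}+\K_{A|B}+O(1).
\]
Add $\K_B$ to both sides and use the right inequality of Theorem~\ref{th:pairs}.
\end{proof}

\begin{remark}
So far we have not used the theorem of Lieb and Ruskai~\cite{lr} that von Neumann entropy is strongly subadditive. That theorem follows from Proposition~\ref{prop:ssa}, by the implication (c)$\Rightarrow$(a) below. As in the classical case, the reason is that a program may ignore a part of its condition.
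\end{remark}

\section{General result}\label{sec:general}

Fix $k\ge1$ and consider $k$ registers. For a non-empty set $I\subset\{1,\ldots,k\}$ we denote by $\K_I$ the complexity of the system formed by the registers in $I$. As in~\cite{bgrs}, we write an inequality with positive coefficients on both sides. Let $\mathcal L$ and $\mathcal R$ be families of non-empty subsets of $\{1,\ldots,k\}$.

\begin{theorem}\label{th:general}
For positive computable reals $\alpha_I$ and $\beta_J$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] For every state $\rho$ of $k$ finite-dimensional quantum systems,
\begin{equation}\label{eq:entropy}
\sum_{I\in\mathcal L}\alpha_IS(\rho_I)\le\sum_{J\in\mathcal R}\beta_JS(\rho_J).
\end{equation}
\item[\textup{(b)}] The following operator inequality is true:
\[
\sum_{I\in\mathcal L}\alpha_I\K_I\le\sum_{J\in\mathcal R}\beta_J\K_J+O(1).
\]
\item[\textup{(c)}] The same operator inequality is true with $o(n)$ in place of $O(1)$.
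\end{enumerate}
\end{theorem}

Note that (b) concerns all states. On a pure state all terms of (b) measure the complexity of this individual state and of its parts, and this complexity may be much greater than the entropy. For example, on basis states all entropies vanish, while (b) becomes an inequality for the complexities of strings.

\begin{proof}
Assume (a). The operator $L=\sum_J\beta_J\K_J$ is upper semicomputable. By Proposition~\ref{prop:compare}(b) and~\eqref{eq:entropy},
\[
\tr\rho L\ge\sum_J\beta_JS(\rho_J)\ge\sum_I\alpha_IS(\rho_I)
\]
for every state $\rho$. Apply Lemma~\ref{lem:greedy} to the partial traces $\rho\mapsto\rho_I$. Their adjoints are the tensor products with the identity, so we get (b).

Clearly (b) implies (c). Assume (c), and let $\rho$ be a positive definite rational state of $k$ systems of $n_0$ qubits each. For $n=Nn_0$, we view $\rho^{\otimes N}$ as a state of $k$ registers. These states form a computable family (for other $n$ take the maximally mixed state). By Proposition~\ref{prop:compare},
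\[
\tr\rho^{\otimes N}\K_I=N\,S(\rho_I)+O(1)
\]
for every $I$. Evaluate (c) on $\rho^{\otimes N}$, divide by $N$ and let $N\to\infty$. This gives~\eqref{eq:entropy} for $\rho$. Every finite-dimensional system embeds into a system of qubits, and every state is a limit of positive definite rational states, so (a) follows by continuity.
\end{proof}

The theorem needs no description of the class of valid inequalities, which is the subject of Pippenger's problem~\cite{pippenger}. Applied to the two inequalities that follow from~\cite{lr}, strong subadditivity and weak monotonicity, it gives the following.

\begin{corollary}
\[
\K_{ABC}+\K_B\le\K_{AB}+\K_{BC}+O(1),\qquad \K_A+\K_C\le\K_{AB}+\K_{BC}+O(1).
\]
\end{corollary}

The second inequality can be rewritten as $\I_{A:B}+\I_{B:C}\le2\K_B+O(1)$. This is the monogamy of correlations for individual states.

Conditional terms can be allowed as well. By Theorem~\ref{th:pairs}, for disjoint $I$ and $J$ we may replace $\K_{I|J}$ by $\K_{I\cup J}-\K_J$, with an error of norm $O(\log n)$.

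\begin{corollary}
A linear inequality with computable coefficients is true for conditional von Neumann entropies if and only if it is true for the operators $\K_{I|J}$ with precision $O(\log n)$.
\end{corollary}

Lemma~\ref{lem:greedy} also transfers entropy inequalities that involve channels. For instance, we get a quantum version of Levin's law of information conservation~\cite{levin}.

\begin{corollary}
Let $\Lambda$ be a computable channel from $A$ to $A'$. For a state $\rho$ on $AB$ put $\rho'=(\Lambda\otimes\mathrm{id})(\rho)$. Then
\[
\tr\rho'\,\I_{A':B}\le\tr\rho\,\I_{A:B}+O(1)
\]
for all $\rho$.
\end{corollary}

\begin{proof}
A local channel does not increase the von Neumann mutual information. This well-known consequence of~\cite{lr} says that $S(\rho'_{A'})+S(\rho)\le S(\rho_A)+S(\rho')$. Apply Lemma~\ref{lem:greedy} to the channels $\rho\mapsto\rho'_{A'}$ and $\rho\mapsto\rho$, with $L=\K_A+(\Lambda\otimes\mathrm{id})^*(\K_{A'B})$. We get
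\[
\tr\rho'\K_{A'}+\tr\rho\K_{AB}\le\tr\rho\K_A+\tr\rho'\K_{A'B}+O(1).
\]
Since $\rho'_B=\rho_B$, this is the required inequality.
\end{proof}

\begin{remark}
The class of inequalities in Theorem~\ref{th:general} differs from the classical one, and not only because monotonicity fails. Sun~\cite{sun} found a five-party state that violates the Zhang--Yeung inequality~\cite{zy} with all its terms conditioned on the fifth party (see also~\cite{fanizza}). By the proof of (c)$\Rightarrow$(a), this law of classical Kolmogorov complexity fails for quantum complexity by a term linear in $n$.
\end{remark}

\section{Space-bounded version}

We now return to the setting of~\cite{bgrs} and bound the space. Fix a universal Turing machine that simulates other machines with a constant factor overhead in space. Let $A$ be a system of $m$ qubits. A binary string $p$ is an \emph{$s$-description} of a semi-density $\sigma_p$ on $A$ if the machine, given $p$, $n$ and $x,y\in\{0,1\}^m$, prints the $(x,y)$ entry of $\sigma_p$ using space at most $s$. The real and imaginary parts of the entries must be binary fractions with $4m$ digits after the point.

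\begin{definition}
The \emph{space-bounded complexity} of $A$ is $\K^s_A=-\log\mu^s_A$, where
\[
\mu^s_A=2^{-m}\one+\sum_p2^{-|p|}\sigma_p
\]
and the sum is over all $s$-descriptions of length at most $m$.
\end{definition}

The trace of $\mu^s_A$ is at most $m+2$, so $-\log(m+2)\le\K^s_A\le m$. Also, $\mu^s_A\ge2^{-|p|}\sigma_p$ for \emph{every} $s$-description $p$; for $|p|>m$ this holds because of the first summand.

The entries of $\mu_A^s$ can be computed exactly in space $O(s)+\poly(n)$. Indeed, we can try all $p$, detecting loops with a counter. We can check that a Hermitian matrix is positive semidefinite by looking at the signs of the coefficients of its characteristic polynomial. These coefficients are computable in space polylogarithmic in the size of the matrix~\cite{berkowitz}.

On basis states we recover the classical space-bounded complexity, up to $O(\log(n+s))$ and a change of the bound to $O(s)+\poly(n)$. In one direction, a program for $x$ gives a description of $|x\rangle\langle x|$. In the other, a string whose diagonal entry in $\mu_A^s$ is at least $2^{-j}$ is determined by its ordinal number among at most $(m+2)2^j$ such strings.

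\begin{theorem}\label{th:space}
Assume that inequality~\eqref{eq:entropy}, with positive rational coefficients, is true for all states. Then there is a constant $c$ such that
\[
\sum_{I\in\mathcal L}\alpha_I\K^{s'}_I\le\sum_{J\in\mathcal R}\beta_J\K^s_J+O(\log(n+s))
\]
for all $n,s\ge1$ and for $s'=c(s+n^c)$.
\end{theorem}

The process of Lemma~\ref{lem:greedy} may make exponentially many steps, each depending on the previous ones, so it does not suit us. But now the right-hand side is known in advance, and polynomially many rounds of the matrix multiplicative weights method~\cite{ak} are enough. The same method was used to save space in~\cite{jjuw}.

\begin{proof}
We may assume that $n$ is large, since for bounded $n$ all the operators are bounded. Let
\[
L=\sum_{J\in\mathcal R}\beta_J\bigl(\K^s_J+\log(kn+2)\bigr).
\]
Then $\|L\|=O(n)$. By Klein's inequality and~\eqref{eq:entropy},
\begin{equation}\label{eq:L}
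\sum_I\alpha_IS(\rho_I)\le\tr\rho L\qquad\text{for all states }\rho.
\end{equation}

\emph{Step 1: the rounds.} We construct Hermitian matrices $M_1,\ldots,M_T$; the number $T$ and a number $\eta>0$ are chosen below. In round $\tau$, let $\rho^\tau$ be the state proportional to $\exp(\eta(M_1+\ldots+M_{\tau-1}))$.

Let $I\in\mathcal L$ and $m=n|I|$. Approximate the marginal $\rho^\tau_I$ by a Hermitian matrix whose entries have $3m+1$ binary digits and errors at most $2^{-3m}$. The norm of the error is at most $2^{-2m}$. Adding $2^{1-m}\one$, we obtain a matrix $\sigma^\tau_I$ such that
\[
\sigma^\tau_I\ge\rho^\tau_I+2^{-m}\one,\qquad\tr\sigma^\tau_I\le4.
\]
In particular, $-\tr\rho^\tau_I\log\sigma^\tau_I\le S(\rho^\tau_I)$. Let $M_\tau$ be a Hermitian matrix with $O(n)$-digit entries that approximates
\[
-\sum_I\alpha_I\log\sigma^\tau_I-L
\]
within $1$ in norm. By~\eqref{eq:L} we have $\tr\rho^\tau M_\tau\le1$. Also $\|M_\tau\|\le w$ for some positive integer $w=O(n)$ that does not depend on $\eta$, $T$ or $s$. Put $\eta=w^{-2}$, and let $T$ be the least power of two such that $T\ge w^2kn$.

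\emph{Step 2: the estimate.} Let $z_\tau=\tr\exp(\eta(M_1+\ldots+M_\tau))$, so that $z_0=2^{kn}$. We use the Golden--Thompson inequality and the bound $e^u\le1+u+u^2$ for $|u|\le1$:
\[
z_\tau\le z_{\tau-1}\tr\rho^\tau e^{\eta M_\tau}\le z_{\tau-1}(1+\eta+\eta^2w^2)\le z_{\tau-1}e^{2\eta}.
\]
So the largest eigenvalue of $\eta(M_1+\ldots+M_T)$ is at most $kn+2\eta T\le3\eta T$. In other words, the average of the matrices $M_\tau$ is at most $3$. Let $\sigma_I$ be the average of $\sigma_I^\tau$ over all rounds. Since the logarithm is operator concave,
\begin{equation}\label{eq:final}
-\sum_I\alpha_I\log\sigma_I\le-\frac1T\sum_\tau\sum_I\alpha_I\log\sigma^\tau_I\le L+4.
\end{equation}
The matrix $\sigma_I/4$ is a semi-density. Its entries have $3m+O(\log n)\le4m$ digits after the point.

\emph{Step 3: the space.} There are $O(n^3)$ rounds. Each of them uses sums, partial traces, normalization, an exponential and logarithms of matrices of size $2^{O(n)}$, and $\poly(n)$ digits of precision suffice for all of these. The exponential is applied to a matrix of norm $\poly(n)$, so we need $\poly(n)$ terms of its Taylor series. The logarithms are applied to matrices $X$ with spectrum in $[2^{-kn},a]$, where $a=kn+4$. Here we use $2^{O(n)}$ terms of the series
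\[
\ln X=\ln a-\sum_{j\ge1}\frac{(\one-X/a)^j}{j}.
\]
Each power is computed by $O(n)$ squarings and multiplications of matrices of norm at most $1$, and each of these operations loses $O(n)$ digits at most. Errors do not accumulate between the rounds, because the analysis above applies to the rounded matrices themselves.

We never store a matrix, and recompute its entries when they are needed. An entry of a product, or of a sum of exponentially many terms, is obtained by a loop that keeps $\poly(n)$ bits and calls the procedures for the arguments. The depth of the recursion is $\poly(n)$. At the bottom we compute one entry of some $\mu^s_J$ at a time. So the total space is $O(s)+\poly(n)$.

The procedure is specified by a fixed program and the number $s$. Hence $\sigma_I/4$ has an $s'$-description of length $O(\log(n+s))$, and
\[
\K^{s'}_I\le-\log\sigma_I+O(\log(n+s)).
\]
Together with~\eqref{eq:final}, this proves the theorem.
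\end{proof}

\section{Discussion}

\subparagraph*{Quantum programs that halt.} Proposition~\ref{prop:codes} describes a vector by its coordinates in an enumerated basis. A decoder for a superposition does not know how long to wait for the last basis vector it needs, while the machines of~\cite{bdl} have to halt. So our results do not directly apply to the complexity defined there. Which linear inequalities hold for that complexity?

\subparagraph*{Conditional descriptions.} We defined $\K_{A|B}$ through a maximal quantum operation, and gave no protocol for it. Conditional entropy is the cost of state merging~\cite{how}. Is $\K_{A|B}$, with logarithmic precision, the cost of a single algorithmic merging protocol that works for all states?

\subparagraph*{Exact chain rule.} For strings the logarithmic term disappears if the complexity of the condition is added to the condition~\cite{gacs74}. In the quantum case this complexity is an observable, and measuring it disturbs the state. We do not know whether some version of Theorem~\ref{th:pairs} holds with $O(1)$ precision in both directions.

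\subparagraph*{Smaller overhead.} Theorem~\ref{th:space} is less precise than its classical prototype in~\cite{bgrs}. It has a constant factor in front of $s$, a term $O(\log s)$ in the error, and a polynomial that we did not try to optimize. It would be interesting to know whether non-commuting matrices really require more space than diagonal ones.

\end{document}
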